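# Instance-Optimal Sum Estimation from Weighted Samples

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the problem of estimating the total weight of an unknown set from samples drawn proportionally to weight, possibly together with uniform samples. In both models we determine the sample complexity of every individual instance up to an absolute constant, including its dependence on the accuracy $\varepsilon$ and the failure probability $\delta$. The optimal algorithms need no information about the instance. As a consequence, $O(\sqrt n/\varepsilon)$ proportional samples suffice for constant $\delta$ even when the number of items $n$ is unknown. We also obtain tight worst-case bounds in $n,\varepsilon,\delta$ for both models, with $n$ known or unknown. These close the gaps left in the sum estimation bounds of Beretta and Tětek.

## 1. Introduction

An *instance* is a set $U$ of $n$ items with weights $w(a)\ge0$ and total weight $W>0$. Write $p_a=w(a)/W$, and let $u$ be the uniform distribution on $U$. In the *proportional model* an algorithm draws independent samples from $p$. In the *hybrid model* it may also draw from $u$. A sample reveals its weight, and sampled items can be tested for equality.

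An output is *correct* if it lies in $[(1-\varepsilon)W,(1+\varepsilon)W]$. An algorithm is *valid* on an instance if it returns a correct output with probability at least $1-\delta$. Unless stated otherwise, it is given only $\varepsilon$ and $\delta$, and
$$0<\varepsilon\le 1/32,\qquad 0<\delta\le1/3,\qquad L=\ln(1/\delta)>1 .$$
All implicit constants are absolute.

### 1.1 Previous results

Motwani, Panigrahy and Xu [MPX] introduced the problem. For constant $\delta$, Beretta and Tětek [BT] proved the following worst-case bounds.

| Model | Upper bound | Lower bound |
|---|---|---|
| proportional, $n$ known | $O(\sqrt n/\varepsilon)$ | $\Omega(\sqrt n/\varepsilon)$ |
| proportional, $n$ unknown | $O(\sqrt n/\varepsilon+\log n/\varepsilon^2)$ | $\Omega(\sqrt n/\varepsilon)$ |
| hybrid, $n$ known | $O(\min\{n^{1/3}\varepsilon^{-4/3},n\log n\})$ | $\Omega(\min\{n^{1/3}\varepsilon^{-4/3},n\})$ |
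| hybrid, $n$ unknown | $O(\min\{\sqrt n/\varepsilon,n\log n\})$ | $\Omega(\min\{\sqrt n/\varepsilon,n\})$ |

Fan and Shin [FS] improved the second upper bound to $O(\sqrt n/\varepsilon+1/\varepsilon^2)$. For general $\delta$, the median trick multiplies these upper bounds by $L$. For equal weights, Bressan, Peserico and Pretto [BPP] obtained $O(\sqrt{nL}/\varepsilon)$ when $L/\varepsilon^2=O(n)$.

Beretta and Tětek asked which inputs admit more efficient algorithms. Bhattacharya, Mondal and Pradhan [BMP] gave an "almost instance optimal" answer in the proportional model. Their upper bound is $O\big(L(\varepsilon^{-2}+\ln(1/\|p\|_2))/\|p\|_2\big)$. Their instance-wise lower bound is $\Omega(1/(\varepsilon\|p\|_2))$, which is smaller by a factor of at least $1/\varepsilon$. It applies when there are $O(1)$ distinct weights, each shared by at least $\varepsilon^{-2}$ items.

### 1.2 New results

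Put $\rho_a=1-p_a$ in the proportional model and $\rho_a=(1-p_a)(1-1/n)$ in the hybrid model. For real $t>0$ let
$$m(t)=\sum_a p_a\rho_a^t .$$
For integer $t$, this is the expected unseen mass after $t$ samples from each available oracle. Let $T_1$ be the positive solution of
$$\frac{\varepsilon^2\,t\,(1-m(t))}{m(t)+\varepsilon}=L. \tag{1}$$
The left side increases continuously from $0$ to $\infty$ and is at most $\varepsilon t$. So $T_1$ is unique and $T_1\ge L/\varepsilon$.

The *neighbours* of an instance are the instances obtained from it by deleting some items or by adding one item.

**Theorem 1 (proportional model).**

(a) There is an algorithm that, on every instance, returns a correct output within $O(T_1)$ samples with probability at least $1-\delta$. Its expected number of samples is also $O(T_1)$.

(b) Fix any instance. Every algorithm that is valid on this instance and its neighbours takes $\Omega(T_1)$ samples on it with probability at least $1/15$.

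Thus a single algorithm is within a constant factor of every valid competitor on every input. This includes competitors designed with that input in mind.

For the hybrid model, define also
$$m_2(t)=\sum_a p_a\min\{1,np_a\}\rho_a^t,\qquad \sigma(t)=\sum_a\min\{1,p_a/\varepsilon\}^2\rho_a^t .$$
Let $T_2$ be the unique positive solution of
$$t=\frac{L\,(m_2(t)+\varepsilon)}{\varepsilon^2}+\frac{\sqrt{nL}\,(m(t)+\varepsilon)}{\varepsilon}, \tag{2}$$
and let $T_3=\min\{t\ge nL:\sigma(t)\le1\}$.

**Theorem 2 (hybrid model).** Both parts of Theorem 1 hold in the hybrid model with $\min\{T_1,T_2,T_3\}$ in place of $T_1$.

The *worst-case complexity* is the number of samples within which a correct output can be guaranteed, with probability $1-\delta$, on all $n$-item instances. When $n$ is unknown, the algorithm must be valid for all sizes.

**Theorem 3 (worst case).** Let $n\ge32$, $\bar\varepsilon=\max\{\varepsilon,1/n\}$ and $x=L/(n\bar\varepsilon^2)$. The worst-case complexities are as follows.

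| Model | Complexity |
|---|---|
| proportional, $n$ known or unknown | $\Theta\big((\sqrt{nL}+L)/\varepsilon\big)$ |
| hybrid, $n$ unknown | $\Theta\big(n\ln(1+x^{1/2})+L/\bar\varepsilon\big)$ |
| hybrid, $n$ known | $\Theta\big(n\ln(1+x^{2/3})+L/\bar\varepsilon\big)$ |

The first row removes the $\varepsilon^{-2}$ term of [BT, FS]. Even for known $n$, it improves $L\sqrt n/\varepsilon$ to the optimal dependence on $\delta$. The other rows close the logarithmic gaps of [BT].

Theorem 1 can be much better than the worst case. For equal weights, $\varepsilon=1/n$ and constant $\delta$, it gives $\Theta(n\log n)$ proportional samples. The earlier proportional upper bounds are all at least of order $n^{3/2}$ there.

We do not claim instance optimality against algorithms that are promised the exact value of $n$.

### 1.3 Ideas and credit

Our basic estimator marks a sampled set $S$ and divides $w(S)$ by the fraction of fresh samples that hit $S$. This is weighted capture–recapture. It was used for normalizing constants by George and McCulloch [GM], and for the present problem in [BMP] and, with doubling, in [FS]. We add a variance-sensitive stopping rule, in the spirit of [DKLR], which exploits the case where $S$ carries almost all the weight.

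The main new tool is the lower bound construction. We delete a random set of items and condition on the samples avoiding it. The resulting mixture of instances is an exact exponential tilt of the original sample distribution. This works for arbitrary weights, with no need for large classes of equal weights.

## 2. Preliminaries

Let $\hat\mu$ be the average of $t$ i.i.d. $[0,1]$-valued variables with mean $\mu$ and variance at most $s$. We use Bernstein's inequality,
$$\Pr(|\hat\mu-\mu|\ge y)\le2\exp\Big(-\frac{ty^2}{2s+2y/3}\Big),$$
and the following standard Chernoff bounds:

- $\Pr(\hat\mu\le\mu/2)\le e^{-t\mu/8}$;
- $\Pr(\hat\mu\ge h)\le(e\mu/h)^{th}$ for $h\ge\mu$;
- $\Pr(\hat\mu\ge h)\le e^{-th/6}$ for $h\ge2\mu$.

If $P(E)\ge1/2$ and $Q(E)\le\delta$ for some event $E$, the data processing inequality gives
$$\mathrm{KL}(P\|Q)\ge\tfrac12\ln\frac1{4\delta(1-\delta)}\ge\frac L{20}. \tag{3}$$
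The last step is equivalent to $4\delta^{0.9}(1-\delta)\le1$. That function increases on $(0,1/3]$ and is below $1$ at $1/3$.

Let $S$ be the set of items seen in $t$ samples from each available oracle. Then $\Pr(a\notin S)=\rho_a^t$. Since $1-\sum y_a\le\prod(1-y_a)$ for $y_a\in[0,1]$,
$$\Pr(A\cap S=\emptyset)\le\prod_{a\in A}\rho_a^t\qquad\text{for all }A\subseteq U. \tag{4}$$
The next lemma is a simple missing-mass inequality (compare [MO]).

**Lemma 4.** Let $\phi_a\in[0,1]$ and $M=\sum_{a\notin S}p_a\phi_a$. For every $y>0$,
$$\Pr\Big(M\ge\sum_ap_a\phi_a\rho_a^{t/2}+y\Big)\le e^{-ty/2}.$$

*Proof.* Put $\lambda=t/2$. Expand the product $e^{\lambda M}=\prod_a\big(1+\mathbf 1[a\notin S](e^{\lambda p_a\phi_a}-1)\big)$ and apply (4) to each term. This gives
$$\mathbb Ee^{\lambda M}\le\prod_a\big(1+\rho_a^t(e^{\lambda p_a\phi_a}-1)\big)\le\exp\Big(\lambda\sum_ap_a\phi_a\,e^{\lambda p_a}\rho_a^t\Big).$$
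Now use $e^{\lambda p_a}\rho_a^{t/2}\le1$ and Markov's inequality. ∎

## 3. The basic algorithm

This section applies to both models and allows any $\varepsilon\le1/2$. Define
$$I(t,q)=\frac{\varepsilon^2tq}{1-q+\varepsilon},\qquad K=128\ln(16/\delta)\le 500L .$$

**Algorithm A.** For $t=1,2,4,\dots$:

1. Extend a *marking stream* to $t$ samples from each available oracle. Let $S_t$ be the set of items in it.
2. Draw $t$ fresh proportional samples. Let $\hat q_t$ be the fraction that lie in $S_t$.
3. If $I(t,\hat q_t)\ge K$, return $w(S_t)/\hat q_t$.

**Proposition 5.** In either model, Algorithm A has the guarantees of Theorem 1(a).

*Proof.* Imagine that all rounds are run. Put $q_t=w(S_t)/W$ and $I_t=I(t,q_t)$.

*Correctness.* Condition on the entire marking stream. Then $q_t$ is positive and nondecreasing, so $I_{2t}\ge2I_t$. Also $t\hat q_t\sim\mathrm{Bin}(t,q_t)$.

Call round $t$ *accurate* if $|\hat q_t-q_t|\le\varepsilon q_t/2$. An output from an accurate round is correct. By Bernstein's inequality,
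$$\Pr(\text{round $t$ is inaccurate})\le2\exp\Big(-\frac{\varepsilon^2tq_t}{8(1-q_t)+4\varepsilon/3}\Big)\le2e^{-I_t/8}. \tag{5}$$
So the probability that some round with $I_t\ge K/16$ is inaccurate is at most $\sum_{j\ge0}2e^{-2^jK/128}\le\delta/4$.

Now take a round with $I_t<K/16$, and let $z=\sqrt{K/I_t}>4$. Suppose its stopping condition holds. Since $I(t,\hat q_t)\le\varepsilon t\hat q_t$, we have $\varepsilon t\ge K$ and $t\hat q_t\ge K$. Since $I(t,\hat q_t)/I_t\ge z^2$, one of two events occurs.

- $\hat q_t\ge zq_t$. Then $\hat q_t\ge\max\{zq_t,K/t\}$, which has probability at most $(e/z)^K$.
- $1-q_t+\varepsilon\ge z(1-\hat q_t+\varepsilon)$. Then the number of misses is at most half its mean, and that mean is $t(1-q_t)\ge(z-1)\varepsilon t\ge(z-1)K$. This has probability at most $e^{-(z-1)K/8}\le z^{-K/8}$.

Index these rounds backwards by $j=0,1,\dots$, so that $z\ge4\cdot2^{j/2}$. The probability of stopping in any of them is at most
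$$\sum_{j\ge0}2\Big(\frac e{4\cdot2^{j/2}}\Big)^{K/8}\le4(e/4)^{K/8}\le\delta/4 .$$
Hence an incorrect output has probability at most $\delta/2$.

*Number of samples.* Write $T=T_1$ and $m=m(T)$. By (1), $\varepsilon T(1-m)\ge L$. Consider a round $t\ge4000T$. By Lemma 4, with probability at least $1-e^{-Lt/(2T)}$,
$$1-q_t\le m+\varepsilon(1-m).$$
In that case $q_t\ge(1-m)/2$ and $1-q_t+\varepsilon\le2(m+\varepsilon)$. Therefore $I_t\ge Lt/(4T)\ge2K$.

If the round is also accurate, then $\hat q_t\ge\frac34q_t$ and $1-\hat q_t+\varepsilon\le\frac32(1-q_t+\varepsilon)$. So $I(t,\hat q_t)\ge I_t/2\ge K$, and the algorithm stops.

By (5), the algorithm therefore continues past round $t$ with probability at most $3\delta^{t/(32T)}\le\delta/2$. It uses at most $4t$ samples through round $t$. This gives the high-probability bound, and summing over rounds gives the expectation bound. ∎

We record three bounds on $T_1$. Put $R(t)=m(t)/(1-m(t))$. Equation (1) reads $\varepsilon^2t=L((1+\varepsilon)R(t)+\varepsilon)$. Hence $T_1\le t$ whenever $t\ge2L/\varepsilon$ and $\varepsilon^2t\ge4LR(t)$.

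First, $\rho_a^t\le1/(1+tp_a)$. By concavity, $m(t)\le n/(n+t)$, so $R(t)\le n/t$. Thus
$$T_1\le2\max\{\sqrt{nL},L\}/\varepsilon. \tag{6}$$

Second, suppose some $k$ items carry at least half the weight. By convexity, $1-m(t)\ge\sum_a tp_a^2/(1+tp_a)\ge t/(4k+2t)$. So $R(t)\le2+4k/t$, and
$$T_1=O(\sqrt{kL}/\varepsilon+L/\varepsilon^2). \tag{7}$$

Third, in the hybrid model $R(t)\le1/(e^{t/n}-1)$. Cauchy–Schwarz applied to $\int_0^ye^{s/2}ds$ gives $y(e^y-1)\ge4(e^{y/2}-1)^2$. With $y=t/n$, this yields
$$T_1\le2\max\Big\{n\ln\Big(1+\sqrt{L/(n\varepsilon^2)}\Big),\,L/\varepsilon\Big\}. \tag{8}$$

## 4. A lower bound for every instance

Fix an instance and an algorithm valid on it and its neighbours. Let $t$ be an integer such that the algorithm returns a correct output within $t$ samples with probability at least $3/5$. We show that $t$ is at least a constant times the claimed complexity. Since $2/3-3/5=1/15$, this proves part (b) of Theorems 1 and 2.

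Draw in advance a list $X=(X_1,X_2,\dots)$ consisting of $t$ samples from each available oracle. The first $t$ requests of the algorithm can be answered from $X$, even if they are adaptive. Let $S$ be the set of items in $X$.

### 4.1 Adding an item

Add an item of weight $3\varepsilon W$. No output is correct for both instances. The divergence of the original law from the new one is $\ln(1+3\varepsilon)$ per proportional sample and $\ln(1+1/n)$ per uniform sample. By (3),
$$t\ge\begin{cases}L/(80\varepsilon)&\text{in the proportional model, or if }n\ge1/\varepsilon,\\ nL/80&\text{in the hybrid model with }n<1/\varepsilon.\end{cases} \tag{9}$$
In particular $t\ge1$.

### 4.2 Deleting items

**Lemma 6.** Suppose $\theta_a\in[0,1/4]$ and $v_a\in[0,p_a]$ satisfy
$$\mu:=\sum_av_a\theta_a\rho_a^t\ \ge\ \max\{4\varepsilon,\ 200\max_av_a\}.$$
Let $F=\sum_{a\in S}\theta_a$ and $\Lambda=\ln\mathbb E\,e^{-(F-\mathbb EF)}$. Then $\Lambda\ge L/20$.

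*Proof.* Independently of $X$, form a set $B_0$ by including each item $a$ independently with probability $1-e^{-\theta_a}$. Put $B=B_0\setminus S$. Let $P$ be the law of $(X,B)$, and let $Q$ be its law conditioned on $B_0\cap S=\emptyset$. Include the algorithm's independent random seed in both.

Given $X$, the conditioning event has probability $e^{-F}$ and is independent of $B$. Hence
$$\frac{dQ}{dP}=\frac{e^{-F}}{\mathbb Ee^{-F}},\qquad\mathrm{KL}(P\|Q)=\Lambda .$$
Under $Q$ we have $B=B_0$. Given $B$, the samples are then independent, and each is conditioned to avoid $B$. So they are exactly samples from the neighbour $U\setminus B$.

Let $E$ be the event that $p(B)\ge2\varepsilon$ and that the algorithm returns, within $t$ samples, a value correct for the original instance. Such a value is incorrect for $U\setminus B$, because $(1+\varepsilon)(1-2\varepsilon)<1-\varepsilon$. Thus $Q(E)\le\delta$.

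Under $P$, let $\Delta=\sum_{a\in B}v_a$, so that $\Delta\le p(B)$. Since $1-e^{-\theta_a}\ge\frac34\theta_a$, we have $\mathbb E\Delta\ge\frac34\mu\ge3\varepsilon$. By (4), the indicators of the events $a\in B$ have nonpositive covariances. So $\operatorname{Var}\Delta\le(\max_av_a)\mathbb E\Delta$, and Chebyshev's inequality gives
$$P(\Delta<2\varepsilon)\le\frac{9\operatorname{Var}\Delta}{(\mathbb E\Delta)^2}\le\frac{12\max_av_a}{\mu}\le0.06 .$$
Hence $P(E)\ge0.54$, and (3) finishes the proof. ∎

To bound $\Lambda$ from above, we use the Doob martingale of $F$. Let $D_i=\{X_1,\dots,X_i\}$. Let $r_i(a)\in[\rho_a^t,1]$ be the probability that $a$ does not appear after position $i$. Then
$$\mathbb E[F\mid X_1,\dots,X_i]=\sum_a\theta_a-\sum_{a\notin D_{i-1}}\theta_ar_i(a)+Z_i,\qquad Z_i=\theta_{X_i}r_i(X_i)\mathbf 1[X_i\notin D_{i-1}].$$
Only $Z_i$ depends on $X_i$. So the $i$-th increment is $Z_i-\mathbb E_{i-1}Z_i$, where the subscript denotes conditioning on $X_1,\dots,X_{i-1}$. Its absolute value is at most $1/4$.

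Let $V=\sum_i\operatorname{Var}_{i-1}Z_i$. For $\pi\in\{p,u\}$, let $V_\pi$ be the part of this sum coming from samples drawn from $\pi$.

Since $e^y\le1+y+y^2$ for $|y|\le1$, iterated conditioning gives $\mathbb Ee^{-2(F-\mathbb EF)-4V}\le1$. Cauchy–Schwarz then gives the first inequality below. The second follows by bounding variances by second moments.
$$\Lambda\le\tfrac12\ln\mathbb Ee^{4V},\qquad V_\pi\le t\sum_a\pi_a\theta_a^2 . \tag{10}$$

### 4.3 The proportional model, and the hybrid model with $n\ge1/\varepsilon$

Let $T=T_1$ in the proportional model and $T=\min\{T_1,T_2\}$ in the hybrid model. We prove $t=\Omega(T)$. We may assume $t\le T/4$, and by (9) we may assume $\varepsilon T\ge100L$.

Write $m=m(T)$ and $m_2=m_2(T)$. Since $T\le T_1$, we have $\varepsilon^2T(1-m)\le L(m+\varepsilon)$. If $m\le1/2$, this forces $m\ge49\varepsilon$. So in all cases
$$m\ge16\varepsilon,\qquad\varepsilon^2T(1-m)\le2Lm. \tag{11}$$

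In each case below we choose $\phi_a\in[0,1]$ with $m_\phi:=\sum_ap_a\phi_a\rho_a^T\ge16\varepsilon$. We then set
$$\eta=4\varepsilon/m_\phi\le1/4,\qquad\theta_a=\eta\phi_a\rho_a^{T/2},\qquad v_a=p_a\rho_a^{T/2-t}.$$
This gives $\mu=4\varepsilon$ and $v_a\le p_ae^{-p_aT/4}\le2/T\le\varepsilon/50$, so Lemma 6 applies. It therefore suffices to show
$$\Lambda=O(Lt/T).$$

When $\phi\equiv1$ we need a second variance bound. Put $c_a=1-\rho_a^T$. Since $0\le Z_i\le\eta$, a sample drawn from $\pi$ satisfies
$$\operatorname{Var}_{i-1}Z_i\le\mathbb E_{i-1}(\eta-Z_i)^2\le\eta\,\mathbb E_{i-1}(\eta-Z_i)=\eta^2\Big(1-\sum_{a\notin D_{i-1}}\pi_a\rho_a^{T/2}r_i(a)\Big).$$
Using $\rho_a^{T/2}r_i(a)\ge\rho_a^T$ and $D_{i-1}\subseteq S$, we obtain
$$V_\pi\le\eta^2\Big(t\sum_a\pi_ac_a+\sum_{a\in S}t\pi_a\rho_a^{T/2}\Big). \tag{12}$$

**Case 1: $m\ge1/2$, either model.** Take $\phi\equiv1$, so $\eta\le8\varepsilon$.

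We have $\sum_ap_ac_a=1-m$. Since $c_a$ is nondecreasing in $p_a$, Chebyshev's sum inequality gives $\frac1n\sum_ac_a\le1-m$ as well.

For each available oracle $\pi$ we have $\rho_a^{T/2}\le1/(1+t\pi_a)$. Hence $t\pi_a\rho_a^{T/2}\le1-\rho_a^{T/2}\le c_a$. So (12) gives
$$V\le2\eta^2\Big(t(1-m)+\sum_ic_{X_i}\Big).$$
There are at most $2t$ independent samples. Each satisfies $\mathbb E\exp(8\eta^2c_{X_i})\le1+16\eta^2(1-m)$, because $e^y\le1+2y$ on $[0,1]$. By (10) and (11),
$$\Lambda\le20\eta^2t(1-m)\le2560\,Lt/T .$$

**Case 2: $m<1/2$, proportional model.** Take $\phi\equiv1$. By (11), $\varepsilon^2T\le4Lm$. So (10) gives
$$V_p\le t\eta^2m=16\varepsilon^2t/m\le64\,Lt/T, \tag{13}$$
and $\Lambda\le128\,Lt/T$.

**Case 3: $m<1/2$, hybrid model.** Since $T\le T_2$, $L/\varepsilon\le T/100$ and $\varepsilon\le m$, equation (2) gives
$$0.99\,T\le Lm_2/\varepsilon^2+2\sqrt{nL}\,m/\varepsilon .$$
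So one of the following two subcases holds.

*Subcase $Lm_2/\varepsilon^2\ge T/3$.* Then $m_2\ge33\varepsilon$. Take $\phi_a=\min\{1,np_a\}$, so that $m_\phi=m_2$. Since $(p_a+1/n)\phi_a^2\le2p_a\phi_a$, (10) gives
$$V\le2t\eta^2m_2=32\varepsilon^2t/m_2\le96\,Lt/T .$$

*Subcase $\sqrt{nL}\,m/\varepsilon\ge T/4$.* Take $\phi\equiv1$. The bound (13) on $V_p$ still holds. Also $\sum_ac_a\le T\sum_a(p_a+1/n)=2T$ and $|S|\le2t\le T$. So (12) gives
$$V_u\le\frac{3\eta^2tT}n=\frac{48\varepsilon^2tT}{nm^2}\le768\,Lt/T .$$

In both subcases (10) gives $\Lambda=O(Lt/T)$, as required.

### 4.4 The hybrid model with $n<1/\varepsilon$

We prove $t=\Omega(T_3)$. By (9) we may assume $T_3>20nL$, so that $\sigma(T_3)=1$. Since $\rho_a\le e^{-1/n}$, we have $\sigma(T_3/2)\ge e^{10}$. Choose $T\in[T_3/2,T_3]$ with $\sigma(T)=1000$. We may assume $t\le T/4$. Set
$$\chi_a=\min\{1,p_a/\varepsilon\},\qquad\theta_a=\tfrac14\chi_a\rho_a^{3T/4},\qquad v_a=\varepsilon\chi_a .$$
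Then $\mu\ge\varepsilon\sigma(T)/4=250\varepsilon$ and $v_a\le\min\{p_a,\varepsilon\}$, so Lemma 6 applies.

The inequality $ye^{-y/2}\le1$ gives $(p_a+1/n)\rho_a^{T/2}\le1/T$. By (10), $V\le t\sigma(T)/(16T)$. Therefore $L/20\le\Lambda\le125\,t/T$, and $t=\Omega(T_3)$.

This completes the proofs of Theorem 1 and of the lower bound in Theorem 2. ∎

## 5. The hybrid upper bound

Algorithm A achieves $O(T_1)$. We now give Algorithms B and C, aimed at $T_2$ and $T_3$. They use uniform samples to measure the weight of the light unmarked items.

For a marked set $S$ and a threshold $\tau>0$, define
$$f(a)=\mathbf 1[a\notin S,\ w(a)>\tau]\Big(1-\frac\tau{w(a)}\Big),\qquad g(a)=\mathbf 1[a\notin S]\min\Big\{1,\frac{w(a)}\tau\Big\}.$$
Put $\alpha=\mathbb E_pf$, $\beta=\mathbb E_ug$ and $\gamma=\mathbb E_ug^2$. Splitting each unmarked weight at $\tau$ gives
$$W(1-\alpha)=w(S)+n\tau\beta. \tag{14}$$

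Algorithm A can also estimate $n$: feed its proportional version uniform samples and treat all weights as $1$. By (6), accuracy $\varepsilon'$ for either $W$ or $n$ costs $O((\sqrt{nL}+L)/\varepsilon')$ samples.

In this section $J=C_0L$ for a sufficiently large constant $C_0$, and Algorithm A is always called with failure probability $\delta/100$. "With high probability" means with probability at least $1-\delta/100$. We use fewer than 100 such events.

### 5.1 The common template

1. Use Algorithm A with accuracy $1/2$ to obtain estimates $\tilde W$ and $\tilde n$.
2. For $t=t_0,2t_0,4t_0,\dots$, let $S$ be the set of items in $t$ fresh samples from each oracle. From $t$ further samples from each oracle, compute empirical versions $\hat\alpha,\hat\beta,\hat\gamma$. Stop at the first round that passes all the tests below.
3. Keep that $S$ and $t$. Recompute $\hat\alpha,\hat\beta$ from $t$ fresh samples from each oracle. Use Algorithm A to obtain an estimate $\hat n$ with accuracy $\varepsilon'$. Return
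$$\hat W=\frac{w(S)+\hat n\tau\hat\beta}{1-\hat\alpha}.$$

With $h=\varepsilon^2t/J$ and $h'=\varepsilon t/\sqrt{\tilde nJ}$, the parameters are as follows.

| | Algorithm B | Algorithm C |
|---|---|---|
| $\tau$ | $\tilde W/\tilde n$ | $\varepsilon\tilde W$ |
| $t_0$ | $\lceil J/\varepsilon+\sqrt{\tilde nJ}\rceil$ | $\lceil\tilde nJ\rceil$ |
| tests | $\hat\alpha\le\min\{h,1/4\}$, $\hat\gamma\le h$, $\hat\beta\le h'$ | $\hat\gamma\le1/(8\tilde n)$ |
| $\varepsilon'$ | $\varepsilon/(60\min\{1,h'\})$ | $1/(10\sqrt{\tilde n})$ |

Assume that Step 1 succeeds. It costs $O(\sqrt{nL}+L)$ samples, which is $O(\min\{T_2,T_3\})$.

In Algorithm B we always have $h,h'\ge\varepsilon$. So in both algorithms every test threshold is at least $J/(8t_0)$. Say that a test *errs* if it passes when the true mean is at least twice its threshold, or fails when the true mean is at most half its threshold. By the Chernoff bounds, the probability that any test ever errs is at most $3\sum_{j\ge0}e^{-2^jJ/48}$. So with high probability none does, and we assume this below.

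### 5.2 Algorithm B

Here $n\tau/W\in[1/3,3]$.

*Correctness.* At the accepted round,
$$\alpha\le\min\{2h,1/2\},\qquad\gamma\le2h,\qquad\beta\le2\min\{1,h'\}.$$
The variances of $f$ under $p$ and of $g$ under $u$ are thus at most $2h$. By Bernstein's inequality, each of the final $\hat\alpha,\hat\beta$ has error at most $\varepsilon/30$, except with probability $2e^{-J/4500}$. So with high probability
$$\frac{|\hat n\hat\beta-n\beta|}n\le(1+\varepsilon')\frac\varepsilon{30}+\varepsilon'\beta\le\frac\varepsilon{14}.$$
By (14),
$$|\hat W-W|\le\frac{\tau|\hat n\hat\beta-n\beta|+W|\hat\alpha-\alpha|}{1-\hat\alpha}\le\frac{3/14+1/30}{0.49}\,\varepsilon W<\varepsilon W .$$

*Number of samples.* If $m(T_2)>1/16$, then (2) and (6) give $T_1=O(T_2)$, so Algorithm A already suffices. Assume therefore that $m(T_2)\le1/16$.

Put $M=\sum_{a\notin S}p_a$ and $M_2=\sum_{a\notin S}p_a\min\{1,np_a\}$. If $w(a)>\tau$ then $np_a>1/3$. Also $g(a)\le\min\{1,3np_a\}$. Hence
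$$\alpha\le\min\{M,3M_2\},\qquad\beta\le3M,\qquad\gamma\le9M_2 .$$

Consider the first round with $t\ge C_1T_2$, where the constant $C_1$ is large compared with $C_0$. Since $t_0=O(T_2)$, this round has $t=O(T_2)$. By Lemma 4 and (2), with high probability
$$M_2\le m_2(T_2)+\varepsilon\le\frac{\varepsilon^2T_2}L,\qquad M\le m(T_2)+\varepsilon\le\min\Big\{\frac18,\frac{\varepsilon T_2}{\sqrt{nL}}\Big\}.$$
All three means are then at most half their thresholds, so the loop stops by this round. Estimating $n$ in Step 3 costs $O((\sqrt{nL}\,h'+L)/\varepsilon)=O(t)$. The total is $O(T_2)$.

### 5.3 Algorithm C

Here $\varepsilon W/2\le\tau\le3\varepsilon W/2$.

*Correctness.* At the accepted round, $\gamma\le1/(4\tilde n)\le1/(2n)$. Thus $\sum_ag(a)^2\le1/2$, so no unmarked item has weight at least $\tau$. It follows that $\alpha=\hat\alpha=0$. Also $\beta\le\sqrt\gamma\le n^{-1/2}$.

By Bernstein's inequality, $|\hat\beta-\beta|\le1/(10n)$ except with probability $2e^{-J/220}$. So with high probability
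$$|\hat n\hat\beta-n\beta|\le\frac{\hat n}{10n}+\varepsilon'\sqrt n\le\frac12 .$$
By (14), $|\hat W-W|\le\tau/2\le\varepsilon W$.

*Number of samples.* We have $g(a)\le2\min\{1,p_a/\varepsilon\}$. So in a round $t\ge T_3$,
$$\mathbb E[n\gamma]\le4\sigma(t)\le4e^{-(t-T_3)/n}.$$
Take the first round with $t\ge T_3+C_0nL$. By Markov's inequality, with high probability $\gamma\le1/(24n)\le1/(16\tilde n)$, and then the test passes. Estimating $n$ costs $O((\sqrt{nL}+L)\sqrt n)=O(nL)$. The total is $O(T_3)$.

### 5.4 Completing the proof of Theorem 2

Let $T=\min\{T_1,T_2,T_3\}$. Interleave Algorithms A, B and C sample by sample, and return the first output. With probability at least $1-\delta$, none of them gives an incorrect output and one of them finishes within $O(T)$ samples.

To bound the expectation as well, run independent copies $i=1,2,\dots$ of this combined algorithm. Give copy $i$ failure probability $\delta2^{-i}$ and every $2^i$-th time step, and return the first output.

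By monotonicity of $m$, $m_2$ and $\sigma$, replacing $L$ by $\lambda L$ with $\lambda\ge1$ multiplies each of $T_1,T_2,T_3$ by at most $\lambda$. So unless copy $i$ fails, it gives a correct output by time $O(i2^iT)$.

With probability at least $1-\delta$ no copy fails, which preserves the high-probability guarantee. The first $i-1$ copies all fail with probability at most $2^{-i(i-1)/2}$. The expected number of samples is therefore
$$O\Big(T\sum_{i\ge1}i2^i2^{-i(i-1)/2}\Big)=O(T).\qquad∎$$

## 6. Proof of Theorem 3

### 6.1 The proportional model

The upper bound is Proposition 5 together with (6).

For the lower bound, let $k=n-2$ and $s=\sqrt{kL}/(2\varepsilon)$. Take $k$ items of mass $\min\{1/k,1/(2s)\}$ each, one item carrying the remaining mass, and one item of weight zero.

If $2s\ge k$, then $m(s)\ge k/(4s)$. Otherwise $1-m(s)\le s/k\le1/2$. In both cases the left side of (1) at $s$ is at most $4\varepsilon^2s^2/k=L$. Hence $T_1\ge\max\{s,L/\varepsilon\}$.

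Theorem 1(b) applies to this instance even when $n$ is known. In the proportional model, deleting an item is indistinguishable from setting its weight to zero, and the zero-weight item can serve as the added item.

### 6.2 The hybrid model with $n$ unknown

For $\varepsilon\le1/n$, both hybrid formulas are $\Theta(n\ln n+nL)$. The upper bound follows from Theorem 2, because $\sigma(t)\le ne^{-t/n}$ gives $T_3\le n\max\{L,\ln n\}$. The lower bounds follow from the case $\varepsilon=1/n$. So for the rest of the paper we assume $\varepsilon\ge1/n$, and $x=L/(n\varepsilon^2)$.

The upper bound is now (8). For the lower bound take equal weights. Section 4.3 gives $\Omega(\min\{T_1,T_2\})$, and both $T_1$ and $T_2$ are at least $L/\varepsilon$.

For $t\ge1$ we have $m(t)=(1-1/n)^{2t}\ge e^{-3t/n}$ and $1-m(t)\le2t/n$. For $y=T_1/n$, equation (1) gives $2y^2\ge xe^{-3y}$. For $y=T_2/n$, equation (2) gives $y\ge\sqrt x\,e^{-3y}$. In both cases
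$$\sqrt x\le2ye^{3y}\le e^{5y}-1,$$
so $y\ge\frac15\ln(1+\sqrt x)$.

### 6.3 The hybrid model with $n$ known: upper bound

For $x\ge1$, use (8). For $x<1$, we follow the quantile split of [BT], with Algorithm A and a bridge-sampling ratio [MW] as the two estimators. Put $k=nx^{1/3}$ and $t=\lceil Cnx^{2/3}\rceil$ for a large constant $C$. Then $tk/n\ge CL/\varepsilon^2$.

First run Algorithm A with failure probability $\delta/2$ for at most $t$ samples, and return its output if it stops. If the $\lceil k\rceil$ heaviest items carry at least half the weight, this succeeds by (7). Assume they do not.

If Algorithm A has not stopped, draw $t$ uniform samples. Let $\tau$ be the $\lceil tk/(2n)\rceil$-th largest sampled weight.

By Chernoff bounds, with probability at least $1-\delta/4$, the $\lfloor k/4\rfloor$ heaviest items receive fewer than $tk/(2n)$ samples and the $\lceil k\rceil$ heaviest receive at least that many. Then at least $k/4$ items have weight at least $\tau$. Moreover, all items outside the $\lceil k\rceil$ heaviest have weight at most $\tau$, so $W\le2n\tau$. Consequently
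$$b_u:=\mathbb E_u\min\{1,w/\tau\}\ge\frac k{4n},\qquad b_p:=\mathbb E_p\min\{1,\tau/w\}=\frac{n\tau}W\,b_u\ge\frac k{8n}.$$
By Bernstein's inequality, $t$ fresh samples from each oracle estimate both means to relative error $\varepsilon/3$, with probability at least $1-\delta/4$. The output $n\tau\hat b_u/\hat b_p$ is then correct. The total cost is $O(nx^{2/3})$.

### 6.4 The hybrid model with $n$ known: lower bound

Suppose $t$ samples suffice. As before, draw $t$ samples from each oracle in advance.

**The term $L/\varepsilon$.** Compare the weights $(1,\dots,1,0)$ with the instance in which the last weight is raised to $3\varepsilon(n-1)$. In either instance, the last item is never drawn with probability at least $e^{-5\varepsilon t}$. Conditioned on this event, the two sample laws agree. No output is correct for both instances, so $2\delta\ge e^{-5\varepsilon t}$. Hence $t=\Omega(L/\varepsilon)$.

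**The other term.** Let
$$x_0=\min\{x,1\},\qquad k=\lfloor nx_0^{1/3}/2\rfloor,\qquad d=\lceil3\varepsilon k\rceil .$$
If $x\ge1$ then $k\ge n/3$, and otherwise $k\ge\lfloor L/(2\varepsilon^2)\rfloor$. In both cases $\varepsilon k\ge1/3$, so $d\le6\varepsilon k$.

As in [BT], compare two instances with weights in $\{0,1\}$. The first has $k$ ones and the second has $k+d$. No output is correct for both.

The algorithm's transcript consists of weights and equalities. Suppose it has seen $i$ distinct ones and $j$ distinct zeros. The $\chi^2$-divergence of the next answer under the first instance from that under the second is
$$\frac{i\,d^2}{k^2(k+d-i)}\quad\text{(proportional sample)},\qquad\frac{d^2}n\Big(\frac1{k+d-i}+\frac1{n-k-d-j}\Big)\quad\text{(uniform sample)}.$$

Fix $z\ge12\varepsilon$, so that $d\le zk/2$. Abort the algorithm as soon as $k-i<zk$ or $n-k-j<zk$. Suppose this happens with probability at most $1/6$ on the first instance. Then (3), the chain rule and $\mathrm{KL}\le\chi^2$ give
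$$\frac L{20}\le\frac{108\,\varepsilon^2t}z\Big(\frac{\min\{t,k\}}k+\frac kn\Big). \tag{15}$$

First take $z=1/2$. Either $t>k/2$, or no abort is possible and (15) gives $t^2/k+tk/n=\Omega(nx)$. Both alternatives imply $t=\Omega(nx_0^{2/3})$. This settles $x\le1$, and it gives $t=\Omega(n)$ for $x>1$.

Now let $x>1$, so that $k=\lfloor n/2\rfloor$. Put $y=t/n$ and $z=e^{-5y}/2$. On the first instance, each item is unseen with probability at least
$$\big((1-1/k)(1-1/n)\big)^t\ge2z .$$
So the numbers of unseen ones and unseen zeros each have mean at least $2zk$. By (4), each has variance at most its mean.

If $z\ge100\varepsilon$, Chebyshev's inequality bounds the abort probability by $4/(zk)\le1/6$. Then (15) gives $x=O(ye^{5y})=O(e^{6y})$. If instead $z<100\varepsilon$, then $1/\varepsilon=O(e^{5y})$. In either case
$$\ln\min\{x,1/\varepsilon\}\le6y+O(1).$$

Finally, $x=\frac1\varepsilon\cdot\frac L{n\varepsilon}$, so $\ln x\le\ln\min\{x,1/\varepsilon\}+L/(n\varepsilon)$. Using $t=\Omega(n)$ and $t=\Omega(L/\varepsilon)$, we conclude that
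$$n\ln(1+x^{2/3})=O(t+n+L/\varepsilon)=O(t).\qquad∎$$

## References

[BMP] A. Bhattacharya, S. Mondal, P. Pradhan. *Almost instance optimal sum and moment estimation using weighted sampling.* arXiv:2610.08134, 2026.

[BPP] M. Bressan, E. Peserico, L. Pretto. *Simple set cardinality estimation through random sampling.* arXiv:1512.07901, 2015.

[BT] L. Beretta, J. Tětek. *Better sum estimation via weighted sampling.* SODA 2022; ACM Transactions on Algorithms, 2024; arXiv:2110.14948.

[DKLR] P. Dagum, R. Karp, M. Luby, S. Ross. *An optimal algorithm for Monte Carlo estimation.* SIAM Journal on Computing 29, 2000.

[FS] C. Fan, W. Shin. *The matching number characterizes the query complexity of edge counting and degree moment estimation.* arXiv:2610.14604, 2026.

[GM] E. I. George, R. E. McCulloch. *Approaches for Bayesian variable selection.* Statistica Sinica 7, 1997.

[MO] D. McAllester, L. Ortiz. *Concentration inequalities for the missing mass and for histogram rule error.* Journal of Machine Learning Research 4, 2003.

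[MPX] R. Motwani, R. Panigrahy, Y. Xu. *Estimating sum by weighted sampling.* ICALP 2007.

[MW] X.-L. Meng, W. H. Wong. *Simulating ratios of normalizing constants via a simple identity: a theoretical exploration.* Statistica Sinica 6, 1996.
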